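\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Measuring antiferromagnetic order in an optical lattice in one shot and at any optical density via Bragg scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic Bragg peak of an atomic antiferromagnet depends on the direction of the sublattice magnetization, which changes from shot to shot, and it is distorted by multiple scattering. We show that both effects can be removed. On a lattice of $N$ sites, a probe with $O(\log N)$ frequencies gives a Bragg amplitude that is linear in the spins at any optical density. Three weak probes, a global feedback rotation and a fourth probe then measure the rotationally invariant square of the staggered magnetization in a single shot, with error $O(N^{-1/2})$. We prove this in the coupled-dipole model for every spin state, keeping multiple scattering and measurement back-action to all orders. The exponent is optimal. For an isotropic antiferromagnet, conventional Bragg detection needs of order $N$ shots to reach the same precision.
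\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms in optical lattices now realize the three-dimensional Hubbard model on nearly $10^6$ sites, at temperatures that reach the N\'eel transition \cite{shao}. The order parameter of this transition is the N\'eel vector
\begin{equation}
\mathbf m=\frac1N\sum_j\eta_j\boldsymbol\sigma_j,\qquad
\eta_j=e^{i\mathbf Q\cdot\mathbf R_j}=\pm1 .
\end{equation}
Here $\boldsymbol\sigma_j$ is the Pauli vector of the atom on site $\mathbf R_j$, $a$ is the lattice constant, and $\mathbf Q=\frac{2\pi}{a}(\half\,\half\,\half)$. The model is invariant under spin rotations, so the amount of order is given by $\mathbf m^2=m_x^2+m_y^2+m_z^2$.

The standard probe in three dimensions is optical Bragg scattering, proposed by Corcovilos et al.~\cite{corcovilos}. Light tuned midway between the resonances of the two spin states is diffracted from the $(\half\,\half\,\half)$ planes, with an intensity proportional to $m_z^2$ in the Born approximation. The method has revealed both short-range correlations \cite{hart} and the phase transition \cite{shao}.

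Reference~\cite{corcovilos} also identified two limitations. First, only one component is seen. If $\mathbf m$ has fixed length and a random direction, the intensity has a relative standard deviation of $2/\sqrt5\approx0.89$, however large the sample is. Second, in a thick sample the intensity is no longer proportional to $m_z^2$. This effect was studied numerically for prescribed patterns of up to 925 spins.

Other optical schemes address parts of the problem. Quantum nondemolition probes of lattice magnetism \cite{eckert}, their back-action \cite{mazzucchi}, and access to transverse correlations through spin-changing scattering \cite{cordobes} have been analyzed without multiple scattering. Microscopes give the full distribution of one component in small planar samples \cite{mazurenko}. It is known that ideal weak measurements of different macroscopic observables hardly disturb one another \cite{poulin}, and three-axis measurement with feedback has been applied to the total spin of a cloud \cite{behbood}. A probe in free space is not such an ideal measurement, however. It scatters into many modes, it is refracted \cite{deb}, and it induces long-range interactions between the spins.

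Here we construct a Bragg measurement with neither limitation. One shot gives $\mathbf m^2$ with error $O(N^{-1/2})$, or all three components of $\mathbf m$ with error $O(N^{-1/3})$. The bounds hold for every spin state and every sample size, and the procedure needs no knowledge of where the vacancies are or how individual atoms are displaced. We know of no earlier guarantee of this kind for an optically dense sample.

We borrow the use of several probe colors \cite{saffman} and of a spin echo \cite{schleier} from spin squeezing. The strategy of finding a direction first and a length second was used by Bagan et al.~\cite{bagan} for independent, identical qubits, some of which are sacrificed. In our setting the spins may be arbitrarily entangled, and all of them are probed at every step.

\section{Basic Theory}

We consider a cube of $N=L^3$ sites, with $L\ge2$ and the origin on one of the sites, and set $\hbar=1$. We use the coupled-dipole model of Ref.~\cite{corcovilos}, with the spins treated as quantum variables. The assumptions are as follows.

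(1) Tunneling and exchange are frozen. Each site holds at most one atom, and the pattern of vacancies is arbitrary. The index $j$ runs over occupied sites.

(2) The atoms sit at $\mathbf r_j=\mathbf R_j+\boldsymbol\xi_j$. The displacements are static, independent, identically distributed, and independent of the initial spin state. Their distribution is cut off so that $|\boldsymbol\xi_j|\le a$ and any two atoms are at least $d$ apart, with $0<d\le a$. The Debye-Waller amplitude $D=\mathbb E\cos(\mathbf Q\cdot\boldsymbol\xi_j)$ is positive. Moving atoms are discussed in Sec.~\ref{sec:motion}.

(3) Each spin state has a closed, circularly polarized transition of width $\Gamma$ and wave number $k\ge|\mathbf Q|/2$. The two lines lie at detunings $\pm\Delta_0$. Saturation and the vacuum transit time of the light are neglected.

(4) Global spin rotations are available, as is homodyne detection with the phase referenced to the lattice.

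Throughout, $C$ and $c$ denote positive constants that depend only on $ka$, $kd$, $D$ and $\Delta_0/\Gamma$. They do not depend on $L$, to which the optical density is proportional.

\subsection{Bragg amplitude to all orders}

The light conserves every $\sigma_j^z$. For a configuration $\sigma$ of eigenvalues $\sigma_j=\pm1$, let $Z_\sigma=\diag(\sigma_j)$. At detuning $\Delta$ define
\begin{equation}
H(\sigma)=\Delta_0Z_\sigma+G,\qquad R(\sigma)=[\Delta-H(\sigma)]^{-1},
\end{equation}
where $G$ is the dipole-dipole matrix. Let $B$ map dipole amplitudes to the radiated far field, so that $B^\dagger B=i(G-G^\dagger)$. Both are written out in the appendix.

An incoming coherent state of amplitude $\alpha$ drives dipoles $\psi=RB^\dagger\alpha$. It leaves as the coherent state of amplitude $S\alpha$, where
\begin{equation}\label{eq:S}
S(\sigma)=1-iBR(\sigma)B^\dagger
\end{equation}
is unitary. We define the \emph{dose} $p$ as $\Gamma\|\psi\|^2/N$, summed over frequencies and exposures and maximized over $\sigma$. For independent atoms it is the number of photons scattered per site.

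Two facts are derived in the appendix. The first is that, for every arrangement of the atoms,
\begin{equation}\label{eq:norm}
\Delta_0+\|G\|\le\Lambda\equiv\Delta_0+C_1\Gamma L ,
\end{equation}
with $C_1$ depending only on $ka$ and $kd$. This scaling is known for the dissipative part of $G$ \cite{mok,rusconi}. It implies $\|B\|^2\le2\Lambda$, and $\|R\|\le2/|\Delta|$ for $|\Delta|\ge2\Lambda$.

For the second, choose wave vectors with $\mathbf k_i-\mathbf k_f=\mathbf Q$. There are normalized beam modes $f_i,f_f$ with $B^\dagger f_i=gu$ and $B^\dagger f_f=gv$, where $g^2\ge c\Gamma/L^2$ and
\begin{equation}\label{eq:modes}
|u_j-e^{i\mathbf k_i\cdot\mathbf r_j}|\le\frac1N,\qquad
|v_j-e^{i\mathbf k_f\cdot\mathbf r_j}|\le\frac1N .
\end{equation}
These are flat-top beams that cover the sample. In particular $\|u\|,\|v\|\le2\sqrt N$.

The Bragg amplitude is proportional to $v^\dagger Ru$. Unitarity gives
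\begin{equation}\label{eq:area}
|v^\dagger Ru|\le2/g^2\le2L^2/(c\Gamma).
\end{equation}
For a N\'eel state probed at $\Delta=0$ with $\Delta_0\gg\Gamma$, the Born approximation instead gives $DL^3/\Delta_0$. It must therefore fail once $L\Gamma/\Delta_0$ is large, even if the optical density, which scales as $L(\Gamma/\Delta_0)^2$, is still small. This is the primary extinction of x-ray crystallography \cite{authier}.

\subsection{A probe that is linear in the spins}\label{sec:probe}

We work outside the doublet and compare two exposures separated by a $\pi$ pulse. The resolvent identity gives
\begin{align}
\Phi(\Delta)&\equiv\frac{\Delta^2}{2\Delta_0}\,v^\dagger[R(\sigma)-R(-\sigma)]u\notag\\
&=\Delta^2\,v^\dagger R(\sigma)Z_\sigma R(-\sigma)u\notag\\
&=v^\dagger Z_\sigma u+\sum_{n\ge1}\Phi_n\Delta^{-n},\label{eq:series}
\end{align}
with $|\Phi_n|\le4N(n+1)\Lambda^n$. All multiple scattering is in the terms with $n\ge1$. A single frequency with $|\Delta|\sim\Lambda/\delta$ would reduce them to $N\delta$, but at fixed signal the dose grows as $\Delta^2$. We avoid this cost by cancelling them between several frequencies.

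The interpolation formula of M.~Riesz \cite{riesz} states that a trigonometric polynomial $T$ of degree at most $2q$ satisfies
\[
T'(0)=\sum_{\nu=1}^{4q}\frac{(-1)^{\nu+1}T(\theta_\nu)}{8q\sin^2(\theta_\nu/2)},
\qquad\theta_\nu=\frac{(2\nu-1)\pi}{4q},
\]
and that the moduli of the coefficients sum to $2q$. We set $q=\lceil\log_2N\rceil$ and choose a comb of detunings and weights
\begin{equation}
\Delta_\nu=\frac{2\Lambda}{\sin\theta_\nu},\qquad
c_\nu=\frac{(-1)^{\nu+1}\sin q\theta_\nu}{8q^2\sin^2(\theta_\nu/2)} .
\end{equation}
Coinciding detunings are merged by adding their weights, and zero weights are dropped. Apply the formula to $T=q^{-1}\sin q\theta\,\sin^n\theta$ with $0\le n\le q$, and note that $|\sin q\theta_\nu|=1/\sqrt2$. This gives
\begin{gather}
\sum_\nu c_\nu=1,\qquad\sum_\nu c_\nu\Delta_\nu^{-n}=0\quad(1\le n\le q),\notag\\
\sum_\nu|c_\nu|\le\sqrt2,\qquad2\Lambda\le|\Delta_\nu|\le4q\Lambda .\label{eq:comb}
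\end{gather}
The comb is symmetric under $\Delta\to-\Delta$. Finite bandwidth can be included by averaging the scale $2\Lambda$ over a narrow interval of larger values, which turns sums into integrals and changes only constants.

The terms of Eq.~\eqref{eq:series} with $n>q$ contribute at most $4\sqrt2N(q+3)2^{-q}$ to $\sum_\nu c_\nu\Phi(\Delta_\nu)$. With Eq.~\eqref{eq:modes} we obtain
\begin{equation}\label{eq:bias}
\Big|\frac1N\re\sum_\nu c_\nu\Phi(\Delta_\nu)-M_z\Big|\le\frac{C}{\sqrt N},
\end{equation}
where
\begin{equation}
\mathbf M=\frac1N\sum_j\cos(\mathbf Q\cdot\mathbf r_j)\,\boldsymbol\sigma_j
\end{equation}
is the N\'eel vector weighted by the actual positions.

A \emph{probe of resolution} $\delta$, with $N^{-1/2}\le\delta\le1$, consists of an exposure to the comb, a $\pi$ pulse, a second exposure, and the inverse $\pi$ pulse. Frequency $\nu$ enters with amplitude $\alpha_\nu=(A_\nu/g)f_i$, where $A_\nu>0$ and
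\begin{equation}\label{eq:drive}
A_\nu^2=\frac{\kappa\,|c_\nu|\Delta_\nu^4}{\Delta_0^2\Lambda},\qquad
\kappa=\frac1{N\delta^2}.
\end{equation}
In each exposure we measure one quadrature of the mode $f_f$ at each frequency. Given $\sigma$, the results $x_\nu^\pm$ are independent Gaussians with means $\re[i\langle f_f,S(\pm\sigma)\alpha_\nu\rangle]$ and variance $1/4$. The reading of the probe is
\begin{equation}\label{eq:X}
X=\frac1N\sum_\nu\frac{c_\nu\Delta_\nu^2}{2\Delta_0gA_\nu}\,(x_\nu^+-x_\nu^-).
\end{equation}
Its mean is the first term in Eq.~\eqref{eq:bias}, and its variance is
\[
\frac{\Lambda\sum_\nu|c_\nu|}{8N^2g^2\kappa}\le C\delta^2 .
\]
A fixed detection efficiency would change only the constant. We clip $X$ to $[-1,1]$, which cannot increase $|X-M_z|$.

At fixed positions the probe acts as the isometry $V\ket\sigma=\ket\sigma\ket{\beta(\sigma)}$. Here $\ket{\beta(\sigma)}$ is the coherent state of \emph{all} outgoing light, detected or not. Clearly $M_zV=VM_z$. In addition,
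\begin{align}
\|(X-M_z)^2V\|&\le C\delta^2,\label{eq:P1}\\
\|M_bV-VM_b\|&\le C\kappa\qquad(b=x,y),\label{eq:P2}\\
p&\le CN^{-2/3}\delta^{-2}\log^2N .\label{eq:P3}
\end{align}
Equation~\eqref{eq:P1} follows from the Gaussian fourth moment, since $V^\dagger(X-M_z)^4V$ is diagonal in $\sigma$. Equation~\eqref{eq:P3} follows from
\begin{equation}\label{eq:psi}
\|\psi\|\le4A_\nu\sqrt N/|\Delta_\nu|,
\end{equation}
which gives $p\le Cq^2\kappa\Gamma\Lambda/\Delta_0^2$. The back-action bound \eqref{eq:P2} is proved in the appendix. It accounts for both diffuse scattering and light-induced spin interactions.

\subsection{Single-shot measurement}

A probe along any spin axis is obtained by rotating that axis to $z$, probing, and rotating back. Let $W$ be the isometry of a whole sequence. Following Ozawa \cite{ozawa}, we define the error of a reading $Y$ as a measurement of an observable $O$ by
\begin{equation}
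\epsilon(Y,O)^2=\sup_{\|\Psi\|=1}\mathbb E\,\|(YW-WO)\Psi\|^2 .
\end{equation}
The average is over displacements, and the supremum is over all initial spin states.

This error controls the statistics of $Y$ in every pure or mixed state. The triangle inequality and Duhamel's formula give, respectively,
\begin{align}
\big\langle(Y-\langle O\rangle)^2\big\rangle^{1/2}&\le(\operatorname{Var}O)^{1/2}+\epsilon,\label{eq:rms}\\
\big|\langle e^{itY}\rangle-\langle e^{itO}\rangle\big|&\le|t|\,\epsilon,\label{eq:char}
\end{align}
where averages of $O$ refer to the state \emph{before} any probe.

\medskip\noindent\textbf{Theorem.}
\emph{Under assumptions (1)--(4), the following hold for every $L$ and every pattern of vacancies.}

\emph{(a) Probe along $x$, $y$ and $z$ in turn with resolution $\delta\ge N^{-1/3}$, obtaining $\mathbf X=(X_x,X_y,X_z)$. Then}
\begin{equation}
\epsilon(X_b/D,\,m_b)\le C\delta\qquad(b=x,y,z).
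\end{equation}

\emph{(b) Do the same with $\delta=N^{-1/4}$, at a dose of at most $CN^{-1/6}\log^2N$. Then probe along $\hat{\mathbf n}=\mathbf X/|\mathbf X|$ with resolution $N^{-1/2}$, obtaining $Y$. Then}
\begin{equation}\label{eq:main}
\epsilon(Y^2/D^2,\,\mathbf m^2)\le CN^{-1/2}.
\end{equation}

\noindent\emph{Proof.} The probes correlate the spins with the positions. We therefore work at fixed positions with $\mathbf M$, and average only at the end. Let $W_3=V_zV_yV_x$. By Eq.~\eqref{eq:P2} and its rotated versions, moving any $M_b$ past one of these probes costs at most $C\kappa$ in norm. Each reading commutes with all later probes.

Equation~\eqref{eq:P1} implies $\|X_bV_b-V_bM_b\|\le C\delta$. Moving $M_b$ past the earlier probes gives
\begin{equation}\label{eq:a}
\|X_bW_3-W_3M_b\|\le C(\delta+\kappa),
\end{equation}
and $\kappa\le\delta$ when $\delta\ge N^{-1/3}$.

For (b) we have $\delta^2=\kappa=N^{-1/2}$. Put $\mathbf F=\mathbf M-\mathbf X$, so that $\|F_b\|\le2$. Move $F_b^2$ past the later probes until it stands next to $V_b$, and apply Eq.~\eqref{eq:P1}. This gives $\|F_b^2W_3\|\le C(\delta^2+\kappa)$, and hence
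\[
\|\mathbf F^2W_3\|\le CN^{-1/2}.
\]

The readings commute with each other and with the spins, so we may fix $\mathbf X$, taking $\hat{\mathbf n}=\hat{\mathbf z}$ if $\mathbf X=0$. Let $M_1,M_2$ be the components of $\mathbf M$ perpendicular to $\hat{\mathbf n}$, and $M_3=\hat{\mathbf n}\cdot\mathbf M$. Then
\[
\mathbf F^2=P+T^2,\qquad P=M_1^2+M_2^2,\quad T=M_3-|\mathbf X| .
\]
For $b=1,2$ the Pauli algebra gives $\|[T,M_b]\|\le2/N$ and $\|[T,[T,M_b]]\|\le4/N^2$. Since $\|M_b\|\le1$ and $P\ge0$,
\[
PT^2+T^2P=2TPT+[T,[T,P]]\ge-32/N^2 .
\]
Thus $P^2\le(\mathbf F^2)^2+32/N^2$, and
\begin{equation}\label{eq:aligned}
\|PW_3\|\le CN^{-1/2}.
\end{equation}

Let $V'$ be the fourth probe and $W=V'W_3$. Since $M_3V'=V'M_3$,
\begin{align}
Y^2W-W\mathbf M^2={}&(Y^2-M_3^2)V'W_3-V'PW_3\notag\\
&+V'(\mathbf M^2W_3-W_3\mathbf M^2).\label{eq:b}
\end{align}
The first term has norm at most $CN^{-1/2}$, by Eq.~\eqref{eq:P1} and $\|Y+M_3\|\le2$. So do the second and third, by Eqs.~\eqref{eq:aligned} and \eqref{eq:P2}.

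It remains to replace $\mathbf M$ by $D\mathbf m$. We have
\[
M_b-Dm_b=\frac1N\sum_j\eta_j[\cos(\mathbf Q\cdot\boldsymbol\xi_j)-D]\,\sigma_j^b .
\]
The coefficients are independent, with mean zero and variance at most one, and the initial state does not depend on them. Hence $\mathbb E\|(M_b-Dm_b)\Psi\|^2\le1/N$. Because $M_b$ and $m_b$ commute, also $\mathbb E\|(M_b^2-D^2m_b^2)\Psi\|^2\le4/N$. With Eqs.~\eqref{eq:a} and \eqref{eq:b}, this proves both parts. \hfill$\square$

\medskip
Feedback helps because an error $\delta$ in the first three readings enters the final result only as $\delta^2$. Those probes can then be weaker, and the balance $\delta\sim\kappa$ is replaced by $\delta^2\sim\kappa$.

\section{Example: $^6$Li in a cubic lattice}

We have not optimized the constants in the theorem. To indicate the experimental scales we give leading-order estimates, which are not rigorous bounds. We take $a=532\,$nm, a probe wavelength of $671\,$nm and $\Delta_0=6.5\Gamma$ \cite{corcovilos}. We also take $L=100$, a polarization factor $\mathcal P=3/4$, and $D=0.85$, which corresponds to a lattice depth of 20 recoil energies.

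Light detuned by $\Delta$ from $L$ layers of atoms acquires a phase of magnitude
\[
\varphi=\frac{3\pi}{(ka)^2}\,\mathcal PL\,\frac{\Gamma}{2\Delta},\qquad
\frac{3\pi}{(ka)^2}=0.38 .
\]
At the midpoint frequency the optical density is only $0.34$. Yet the Born reflection amplitude is about $\varphi(\Delta_0)Dm_z=1.9\,m_z$, which exceeds unity for a well-ordered sample. Extinction will therefore matter at present system sizes once the order is well developed.

Now consider the smallest comb, a single pair at $\Delta=\pm100\Gamma$. Then $\varphi=0.14$. The first correction in Eq.~\eqref{eq:series} cancels, leaving a bias of order $\varphi^2\approx2\%$. The magnetic reflection amplitude is $\varphi(\Delta_0/\Delta)Dm_z=8\times10^{-3}\,m_z$.

A dose $p$ corresponds to $7\times10^8\,p$ photons crossing an area $(La)^2$. A detection mode covering the whole cube has area $2.4(La)^2$ and receives about $1.8\times10^4\,p\,m_z^2$ Bragg photons. With ideal detection, the shot noise on one component of $\mathbf m$ is then about $0.004/\sqrt p$, or $0.012$ at $p=0.1$. For comparison, the probe in Ref.~\cite{hart} scattered 2.7 photons per atom.

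\section{Further considerations}

\subsection{Optimality}

By Eqs.~\eqref{eq:rms} and \eqref{eq:main}, one shot determines $\langle\mathbf m^2\rangle$ to $O(N^{-1/2})$ whenever $\operatorname{Var}\mathbf m^2=O(1/N)$. This class includes all product states and their averages over global rotations. No measurement, optical or otherwise, has a better exponent on this class.

To see this, take a filled lattice in the state $\bigotimes_j\half(1+\mu\eta_j\sigma_j^z)$, with $\mu=\half$ or $\mu=\half+1/(4\sqrt N)$. Since $\langle\mathbf m^2\rangle=\mu^2+(3-\mu^2)/N$, the two values differ by some $\gamma\ge1/(8\sqrt N)$. The states commute, and their relative entropy is at most $N$ times the single-site $\chi^2$ divergence, which gives $1/12$. By Pinsker's inequality, the outcome distributions $p_0,p_1$ of any measurement obey $\int\min(p_0,p_1)\ge\half$.

For any estimate, the two squared errors sum to at least $\gamma^2/2$. The two mean square errors therefore sum to at least $\gamma^2/4$, and one of the root mean square errors exceeds $1/(23\sqrt N)$.

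Access to more than one axis is also necessary. A product N\'eel state along $x$ and the infinite-temperature state have the same joint distribution of the $\sigma_j^z$. Their values of $\langle\mathbf m^2\rangle$ are $1+2/N$ and $3/N$. Any scheme that reads only the $\sigma_j^z$, even with single-site resolution, has error at least $\half(1-1/N)$ on one of them.

\subsection{Symmetry effects}

Equation~\eqref{eq:aligned} says that, after $\hat{\mathbf n}$ is rotated to $z$, $M_z^2$ equals $\mathbf M^2$ up to $O(N^{-1/2})$. The geometric reduction factors of Ref.~\cite{corcovilos}, $1/3$ for an isotropic state and $1/2$ for a canted one, are replaced by unity in each shot.

The direction remains available from part (a). Consider the three model states of Ref.~\cite{corcovilos}: uncorrelated spins, a N\'eel state with a uniformly random direction, and a slightly canted state with $\mathbf m$ in the $xy$-plane. Take $\delta=N^{-1/3}$. Declare the sample paramagnetic if $|\mathbf X|<D/2$. Otherwise declare it canted if $|X_z|<N^{-2/9}$, and isotropic if not. By Chebyshev's inequality, one shot gives the wrong answer with probability $O(N^{-2/9})$, so no intensity histogram is needed.

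At the N\'eel point, finite-size scaling predicts $\mathbf m^2\sim N^{-0.35}$ \cite{campostrini}. This is much larger than $N^{-1/2}$. If that scaling holds, Eq.~\eqref{eq:char} shows that the rescaled readings $Y^2/D^2$ have the same limiting distribution as the rescaled $\mathbf m^2$. Critical fluctuations of the magnitude can then be recorded without the random projection factor.

\subsection{Light dose}

At any fixed resolution, the dose \eqref{eq:P3} vanishes as $N^{-2/3}\log^2N$. For the fourth probe of part (b), however, the bound is of order the midpoint optical density times $\log^2N$. In a very large sample this would eventually conflict with assumptions (2) and (3).

The cost can be avoided if the $\downarrow$ atoms can be shelved in a level that does not scatter, much as one spin component was removed in Ref.~\cite{weitenberg}. The shelving need not preserve spin coherence, because it is used only for the last probe. In the second exposure the two populations are exchanged.

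Let $\Pi_\pm=(1\pm Z_\sigma)/2$, and measure $\Delta$ from the remaining line. The two exposures have responses $R_\pm=\Pi_\pm(\Delta-\Pi_\pm G\Pi_\pm)^{-1}\Pi_\pm$. The quantity $\Delta\,v^\dagger(R_+-R_-)u$ has a series of the form \eqref{eq:series}, with the same leading term and the same bounds on its coefficients.

Now replace $\Delta_\nu^2/2\Delta_0$ by $\Delta_\nu$ in Eq.~\eqref{eq:X}, and take $A_\nu^2=|c_\nu|\Delta_\nu^2/\Lambda$. The variance of the reading is at most $C\Lambda/(N^2g^2)\le C/N$, so Eq.~\eqref{eq:P1} holds with $\delta=N^{-1/2}$. The dose is at most $C\Gamma/\Lambda\le CN^{-1/3}$. The proof of part (b) did not use Eq.~\eqref{eq:P2} for the last probe. With shelving, the optimal error \eqref{eq:main} is therefore reached at a vanishing total dose $O(N^{-1/6}\log^2N)$.

\subsection{Atomic motion}\label{sec:motion}

In identical isotropic harmonic wells, the position operators recur after each oscillation period, whatever kicks the atoms received. Short exposures spaced by whole periods therefore see static displacements, as in a stroboscopic measurement \cite{caves}.

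A weaker guarantee survives in the opposite model, where fresh independent displacements are drawn for every exposure. In that case three probes with $\delta=N^{-1/6}$ give $\epsilon(X_b/D,m_b)\le CN^{-1/6}$.

To prove this, expand the two resolvents in the first line of Eq.~\eqref{eq:series} separately. The term proportional to $\Delta$ cancels because the comb is symmetric. The negative powers contribute at most $C(\Lambda/\Delta_0)2^{-q}$ to $X$. The constant term gives $Dm_z$, up to fluctuations of size $N^{-1/2}$, plus the difference of two independent copies of $\re v^\dagger Gu/(2N\Delta_0)$.

The terms of $v^\dagger Gu$ that involve atom $j$ sum to
\[
T_j=\bar v_j(Gu)_j+(v^\dagger G)_ju_j-\bar v_jG_{jj}u_j ,
\]
and $\sum_j|T_j|^2\le C\Lambda^2N$. The Efron-Stein inequality \cite{steele} bounds the variance of a function of independent variables by half the sum of its mean square changes when one variable is resampled. It gives $\operatorname{Var}(v^\dagger Gu)\le C\Lambda^2N$. The root mean square of $X-Dm_z$ is thus at most $C(\delta+N^{-1/6})$ for every $\sigma$.

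The last paragraph of the appendix bounds the disturbance of $m_x$ and $m_y$ by $C\kappa L\log N=CN^{-1/3}\log N$. The argument leading to Eq.~\eqref{eq:a} now proves the claim.

\section{Conclusion}

Bragg scattering can measure the magnitude of antiferromagnetic order in one shot, independently of its direction and of the optical density, with the optimal error $O(N^{-1/2})$. A frequency comb and a spin echo make the amplitude linear in the spins, and weak probes followed by a rotation supply the correct axis. The results concern the linear coupled-dipole model, so saturation, doubly occupied sites and technical noise lie outside them. We do not claim that the dose, or the error $N^{-1/3}$ for individual components, is optimal.

\appendix*
\section{Full scattering formalism}

\emph{Coupling matrices.} Let $\mathbf e$ be the polarization of the transition and $\mathbf e_\perp$ its part transverse to a direction $\hat{\mathbf k}$. For circular polarization $|\mathbf e_\perp|^2\ge\half$. Put $G_0=e^{ikr}/4\pi r$ and $\mathcal D=1+k^{-2}(\mathbf e^*\cdot\nabla)(\mathbf e\cdot\nabla)$. The matrix of Ref.~\cite{corcovilos} has $G_{jj}=-i\Gamma/2$ and
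\[
G_{jl}=-\frac{3\pi\Gamma}{k}(\mathcal DG_0)(\mathbf r_j-\mathbf r_l)\qquad(j\ne l).
\]
The radiated field is
\[
(B\psi)(\hat{\mathbf k})=\sqrt{\frac{3\Gamma}{8\pi}}\,\mathbf e_\perp\sum_je^{-ik\hat{\mathbf k}\cdot\mathbf r_j}\psi_j .
\]
The input-output equations $i\dot\psi=H\psi+B^\dagger\alpha$ and $\alpha_{\rm out}=\alpha-iB\psi$ give Eq.~\eqref{eq:S}. For fixed $\sigma$ the evolution is linear and conserves excitations, so it maps coherent states to coherent states with no extra phase. Using $B^\dagger B=i(G-G^\dagger)$ one finds
\begin{equation}\label{eq:SS}
S(\tau)^\dagger S(\sigma)-1=iBR(\tau)^\dagger[H(\tau)-H(\sigma)]R(\sigma)B^\dagger ,
\end{equation}
which for $\tau=\sigma$ expresses unitarity.

\emph{Proof of Eq.~\eqref{eq:norm}.} Choose a smooth real radial function $\rho$, supported in $r<d/2$, with $\int\rho\,(\sin kr/kr)\,d^3r=1$. By the mean value property, convolution with $\rho$ reproduces any local solution of the Helmholtz equation. Hence $\rho*\rho*\mathcal DG_0=\mathcal DG_0$ for $r\ge d$.

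For a vector $x$ let $\rho_x=\sum_jx_j\rho(\mathbf r-\mathbf r_j)$. Then
\[
y^\dagger Gx=-\frac{3\pi\Gamma}{k}\langle\mathcal D\rho_y,G_0*\rho_x\rangle+c_0\Gamma\,y^\dagger x ,
\]
where the complex constant $c_0$ corrects the diagonal. The supports are disjoint, so $\|\rho_x\|_2=\|\rho\|_2\|x\|$ and $\|\mathcal D\rho_y\|_2=\|\mathcal D\rho\|_2\|y\|$.

All distances in the inner product are below $r_0=5La$, so $G_0$ may be cut off at $r_0$. The Fourier transform of the truncated function at wave number $k'$ is
\[
\int_0^{r_0}e^{ikr}\,\frac{\sin k'r}{k'}\,dr .
\]
One integration by parts bounds its modulus by $2r_0/k$ for every $k'$. Plancherel's theorem then gives $\|G\|\le C_1\Gamma L$.

\emph{Proof of Eq.~\eqref{eq:modes}.} Let $\ell_0=\lceil2ekr_0\rceil+3L$ and
\[
h(\hat{\mathbf k})=\frac1{4\pi}\sum_{\ell\le\ell_0}(2\ell+1)P_\ell(\hat{\mathbf k}\cdot\hat{\mathbf k}_i),
\]
so that $\|h\|^2=(\ell_0+1)^2/4\pi$. Set
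\[
f_i=g\sqrt{\frac{8\pi}{3\Gamma}}\,\frac{h\,\mathbf e_\perp}{|\mathbf e_\perp|^2},\qquad
g^2=\frac{3\Gamma}{4(\ell_0+1)^2}.
\]
Then $\|f_i\|\le1$. We normalize it by adding a component of the orthogonal polarization, which does not couple to the atoms.

The profile $u=B^\dagger f_i/g$ is the partial-wave series of $e^{i\mathbf k_i\cdot\mathbf r}$ truncated at $\ell_0$. For $r\le r_0$, each omitted term is bounded by $(2\ell+1)|j_\ell(kr)|\le(kr)^\ell/\ell!\le2^{-\ell}$. The total error is at most $2^{-\ell_0}\le1/N$. The mode $f_f$ is built in the same way.

\emph{Proof of Eq.~\eqref{eq:P2}.} We treat any operator $O=N^{-1}\sum_j\lambda_j\sigma_j^x$ with real $|\lambda_j|\le1$. The case of $\sigma_j^y$ differs only by phases.

Label the light by the frequency $\nu$ and the exposure $s=\pm1$. In exposure $s$, $\Delta_0$ is replaced by $s\Delta_0$ in $H$. These labels are suppressed on $R$ and on $\psi=A_\nu Ru$. Let $\tau^j$ be the configuration $\tau$ with spin $j$ reversed, and define
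\[
b_j=\beta(\tau^j)-\beta(\tau),\qquad z_j(\tau)=\langle\beta(\tau),b_j\rangle .
\]
All the amplitudes $\beta(\sigma)$ have the same norm. Hence $\re z_j=-\|b_j\|^2/2$ and $z_j(\tau^j)=\overline{z_j(\tau)}$, and the coherent states satisfy
\[
\ket{\beta(\tau^j)}=e^{z_j}\ket{\beta(\tau)}+\ket{\chi_j},\qquad
\langle\beta(\tau)\ket{\chi_j}=0 .
\]
For a normalized spin state $\Psi$ it follows that
\begin{multline}\label{eq:comm}
(OV-VO)\Psi=\frac1N\sum_\tau\ket\tau\sum_j\lambda_j\Psi(\tau^j)\\
\times\big[(e^{z_j}-1)\ket{\beta(\tau)}+\ket{\chi_j}\big].
\end{multline}

We first bound the part containing $\ket{\chi_j}$. Let $\varepsilon_j$ be the unit vector of atom $j$. By the resolvent identity, the $(\nu,s)$ component of $b_j$ is
\[
2is\Delta_0\tau_j\,\psi_j(\tau^j)\,BR(\tau)\varepsilon_j .
\]
Since $\|BR\|^2\le8\Lambda/\Delta_\nu^2$, the Gram matrix $K_{lj}=\langle b_l,b_j\rangle$ obeys $0\le K\le\diag[w_j(\tau^j)]$, where
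\[
w_j(\sigma)=32\Delta_0^2\Lambda\sum_{\nu,s}\frac{|\psi_j(\sigma)|^2}{\Delta_\nu^2}.
\]
Equations~\eqref{eq:comb}, \eqref{eq:drive} and \eqref{eq:psi} give $\sum_jw_j(\sigma)\le C\kappa N$ for every $\sigma$.

The overlap formula for coherent states gives
\[
\langle\chi_l\ket{\chi_j}=e^{\bar z_l+z_j}(e^{K_{lj}}-1)=K_{lj}K'_{lj},
\]
with $K'_{lj}=e^{\bar z_l+z_j}\int_0^1e^{tK_{lj}}dt$. Entrywise products of positive semidefinite matrices are positive semidefinite. Thus $K'\ge0$, and also $K'_{jj}\le1$. Applying the same fact to $K'$ and $\diag[w_j(\tau^j)]-K$ shows that the Gram matrix of the $\ket{\chi_j}$ is at most $\diag[w_j(\tau^j)]$. The squared norm of this part of Eq.~\eqref{eq:comm} is therefore at most
\begin{equation}\label{eq:chi}
\frac1{N^2}\sum_{\tau,j}|\Psi(\tau^j)|^2w_j(\tau^j)\le\frac{C\kappa}N ,
\end{equation}
where we changed variables to $\sigma=\tau^j$. No bound on the field at an individual atom was needed, so the sample is free to focus the light.

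The other part of Eq.~\eqref{eq:comm} is given by a matrix whose $(\tau,\tau^j)$ entry has modulus at most $|z_j(\tau)|/N$. These bounds are symmetric, so its norm is at most $\max_\tau N^{-1}\sum_j|z_j(\tau)|$.

Introduce the local field $E(\sigma)=A_\nu u+G\psi(\sigma)$, for which $\psi_j=E_j/(\Delta_\nu-s\Delta_0\sigma_j)$. Equation~\eqref{eq:SS} gives
\begin{equation}\label{eq:z}
z_j(\tau)=2i\Delta_0\tau_j\sum_{\nu,s}s\,
\frac{\overline{E_j(\tau)}\,E_j(\tau^j)}{\Delta_\nu^2-\Delta_0^2}.
\end{equation}
Let $\psi^0$ and $E^0$ be the dipoles and the field obtained by replacing $H$ with $G$. They are independent of $s$ and of the spins, and $\|E^0\|\le4A_\nu\sqrt N$. The resolvent identity gives
\begin{align*}
E(\tau)-E^0&=s\Delta_0GR(\tau)Z_\tau\psi^0,\\
E_j(\tau^j)-E_j(\tau)&=-2s\Delta_0\tau_j[GR(\tau^j)]_{jj}\,\psi_j(\tau).
\end{align*}
As vectors indexed by $j$, both differences have norm at most $16A_\nu\sqrt N\Lambda\Delta_0/\Delta_\nu^2$. Since $\Lambda\Delta_0\le\Delta_\nu^2/4$, the Cauchy-Schwarz inequality yields
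\[
\sum_j\big|\overline{E_j(\tau)}E_j(\tau^j)-|E_j^0|^2\big|
\le CA_\nu^2N\,\frac{\Lambda\Delta_0}{\Delta_\nu^2}.
\]
The term $|E_j^0|^2$ drops out of the sum over $s$ in Eq.~\eqref{eq:z}. This is the cancellation of the light shift by the echo. What remains satisfies
\[
\sum_j|z_j(\tau)|\le CN\sum_\nu\frac{A_\nu^2\Delta_0^2\Lambda}{\Delta_\nu^4}\le C\kappa N .
\]
Together with Eq.~\eqref{eq:chi} and $\kappa\ge1/N$, this gives $\|OV-VO\|\le C\kappa$.

If the positions differ between the two exposures, Eqs.~\eqref{eq:chi} and \eqref{eq:z} still hold, but $E^0$ depends on $s$. In that case we compare $\overline{E_j(\tau)}E_j(\tau^j)$ with $A_\nu^2$, which again cancels in the sum over $s$. Both fields differ from $A_\nu u$ by at most $CA_\nu\sqrt N\Lambda/|\Delta_\nu|$ in norm, and $|u_j|^2=1+O(1/N)$. Hence $\sum_j|z_j|\le C\kappa N\max_\nu|\Delta_\nu|/\Delta_0$, and $\|OV-VO\|\le C\kappa L\log N$.

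\end{document}
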